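\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\def\O{\mathcal O}
\def\G{\mathcal G}

\begin{document}

\title{A converse to the Pl\"ucker formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g$. By the Pl\"ucker
formula, the weights of the inflection points of a nondegenerate map
$C\to\mathbb P^n$ add up to a multiple of $n+1$. We show that, on every curve
$C$, this is the only restriction on the types of these points, provided there
are enough of them and none carries too large a share of the weight. For types
of comparable weights, $c(n)(g+1)$ points are enough, and the linear dependence
on $g$ is optimal.
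\end{abstract}

\section{Introduction}

Let $C$ be a smooth, connected complex projective curve of genus $g$, and let
$\ell=(L,V)$ be a $g^n_d$ on $C$, with $n\ge1$. Set $m=n+1=\dim V$. If the
sections in $V$ vanish at a point $p$ to the orders $a_0<\dots<a_n$, the
\emph{type} of $\ell$ at $p$ is the partition
\[
\lambda(p)=(a_n-n,\ \dots,\ a_1-1,\ a_0).
\]
The sum $|\lambda(p)|$ of its parts is the \emph{weight}, and $p$ is an
\emph{inflection point} if the weight is positive. The series has no base
points, and so defines a nondegenerate morphism $C\to\mathbb P^n$ of degree $d$,
exactly when all its types have at most $n$ nonzero parts. The Pl\"ucker formula
\cite[Ch.~2, \S4]{GH} reads
\begin{equation}\label{pl}
\sum_{p\in C}|\lambda(p)|=m\bigl(d+n(g-1)\bigr).
\end{equation}

We are concerned with the converse problem. Let $\lambda^1,\dots,\lambda^r$ be
nonzero partitions with at most $n$ parts, of weights $w_1\le\dots\le w_r$, and
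set $W=\sum w_i$. We call this list \emph{realizable} on $C$ if there are
distinct points $x_1,\dots,x_r$ and a nondegenerate morphism $C\to\mathbb P^n$
which has type $\lambda^i$ at $x_i$ and no other inflection point. By (\ref{pl})
it is necessary that $m$ divides $W$, and then $d$ is determined. For $g=0$,
Eisenbud and Harris \cite{EH1} reduced the problem to Schubert calculus. For
$g>0$ the Brill--Noether number of the problem,
\begin{equation}\label{rho}
\rho=g-m(g-d+n)-W=-n(n+2)g,
\end{equation}
is always negative. The theory of general pointed curves therefore gives no
solutions, and the points $x_i$ have to be found along with the series. This is
the extreme case of Brill--Noether theory with ramification at unassigned points
\cite{Fa}, in which the conditions use up all of the ramification.

Our main result (Theorem \ref{main}) is that there is a constant $c=c(n)$ such
that the list is realizable on \emph{every} curve of genus $g$ as soon as $m$
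divides $W$ and
\[
W\ge c\,w_r,\qquad r\ge c\,\bigl(g+1+\log_2(w_r/w_1)\bigr).
\]
We first construct on $C$, by repeated integration, a series whose weights are
all divisible by $m$ and whose deformations have no excess dimension (Theorem
\ref{seed}). Each of its inflection points is then broken up into points of the
required types (Theorem \ref{split}). In the other direction, a nondegenerate map
from a very general curve has at least $6(g-1)/(n^2+n)$ inflection points
(Theorem \ref{lower}). Thus the number of points we ask for has the right order
whenever $\log(w_r/w_1)=O(g)$. We do not obtain an exact criterion for short
lists, and we do not know whether the logarithmic term is needed.
\medskip

The first step extends to higher powers and to higher dimension the use of exact
squares of spinors in the study of covers with odd ramification, for which see
Serre \cite{Se} and Artebani and Pirola \cite{AP}. The second step rests on the
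limit linear series of Eisenbud and Harris \cite{EH2}, who also related colliding
ramification points to Schubert calculus \cite{EH3}. Earlier results in special
cases are recalled in Section 3.

\section{The theorems}

We write $K$ for the canonical bundle of $C$, $S_\lambda$ for the irreducible
representation of $GL_m$ with highest weight $\lambda$, and $(t^k)$ for the
partition with $k$ parts equal to $t$. We shall use the following three known
results.

\begin{itemize}
\item[(A)] \cite[Thm.~2.3]{EH1} Take distinct points of $\mathbb P^1$ and, for
each of them, a partition contained in $((d-n)^m)$, the total weight being
$m(d-n)$. The set of $g^n_d$'s having these types at these points is finite. It
is nonempty if and only if the product of the corresponding Schubert classes of
$\Gr(m,d+1)$ is nonzero.

\item[(B)] \cite[Thm.~3.3]{EH2} A refined limit $g^n_d$ on a curve of compact
type consists of a $g^n_d$ on each component, called its aspect, such that the
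two vanishing sequences at each node satisfy $a_i+a'_{n-i}=d$ for all $i$.
Consider a family of $r$-pointed curves of compact type and genus $g$, with
smooth general member, over a smooth variety $B$. After passing to an \'etale
neighbourhood of a given point of $B$, there is a quasi-projective $B$-scheme
$\G$ whose points are the refined limit $g^n_d$'s on the fibres having type
containing $\lambda^i$ at the $i$-th marked point. Every component of $\G$ has
dimension at least $\dim B+g-m(g-d+n)-\sum|\lambda^i|$.

\item[(C)] \cite{Kl,KT} (see \cite{Be,Fu} for any number of factors) Let
$\kappa^0,\dots,\kappa^q$ be partitions with at most $m$ parts and with total
weight divisible by $m$. To $J=\{j_1<\dots<j_k\}\subset\{1,\dots,m\}$ attach
the Schubert class of $\Gr(k,m)$ given by the partition
$(m-k+a-j_a)_{1\le a\le k}$. Then $\bigotimes S_{\kappa^i}$ has a nonzero
$SL_m$-invariant if and only if
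\[
\sum_{i=0}^q\Bigl(\sum_{j\in J_i}\kappa^i_j-\frac km|\kappa^i|\Bigr)\le0
\]
for all $0<k<m$ and all $k$-element sets $J_0,\dots,J_q$ whose classes have
nonzero product.
\end{itemize}

Fix a point $P\in C$, and set
\[
U=C\setminus\{P\},\qquad A=H^0(U,\O_C),\qquad H=H^0(U,K)/dA.
\]
The space $H$ is the first de Rham cohomology of $U$ and has dimension $2g$. We
write $[\theta]$ for the class of a form $\theta$ in $H$.

\begin{lemma}\label{per}
Let $F$ be a line bundle of degree $e$ on $C$, and let $V\subset H^0(C,F)$ have
dimension $k\ge1$. If $b\ge 2^{k+1}(e+2g)+k$, then the map
\[
H^0\bigl(C,K\otimes F^{-1}(bP)\bigr)\to\Hom(V,H),\qquad
\tau\mapsto\bigl(v\mapsto[\tau v]\bigr),
\]
is surjective.
\end{lemma}

\begin{proof}
Choose $0\ne v_1\in V$, and let $Z$ be its divisor of zeros on $U$. We show first
that $[\tau v_1]$ can be prescribed. The ring $A$ contains functions with a pole
of any order $\ge 2g+1$ at $P$. Subtracting their differentials, we can
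represent a given class by a form $\theta$ with a pole of order at most $2g+1$.
By Riemann--Roch there is a function $u\in H^0(\O_C((2g+2e)P))$ which agrees along
$2Z$ with local primitives of $\theta$. Then $\theta-du$ vanishes along $Z$. Hence
$\tau=(\theta-du)/v_1$ is regular on $U$, has a pole of order at most
$2g+3e+1\le b$ at $P$, and satisfies $[\tau v_1]=[\theta]$. This settles the case
$k=1$.

Let $k\ge2$. It remains to obtain the homomorphisms that vanish on $v_1$. For
$t\in H^0(F^{-2}((b-1)P))$, put $\tau=d(tv_1^2)/v_1$. This is a regular section of
$K\otimes F^{-1}(bP)$. For $v\in V$ we have
\[
\tau v=d(tv_1v)-t\,v_1^2\,d(v/v_1),\qquad tv_1v\in A.
\]
The map $v\mapsto v_1^2d(v/v_1)$ embeds $V/\mathbb Cv_1$ in $H^0(K\otimes F^2)$.
The bundle $K\otimes F^2$ has degree $e'=2e+2g-2$, and
$b-1\ge2^k(e'+2g)+k-1$. We conclude by induction on $k$.
\end{proof}

\begin{theorem}\label{seed}
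There is a constant $c_1=c_1(n)$ with the following property. On every curve $C$
of genus $g$ there are distinct points $p_0,\dots,p_s$ and a base point free
series $\ell$ of dimension $n$, with type $\mu^j$ at $p_j$ and no other
inflection point, such that
\begin{itemize}
\item[\rm(i)] all the weights $|\mu^j|$ are divisible by $m$, the numbers $s$ and
$|\mu^0|$ are at most $c_1(g+1)$, and $|\mu^j|\le m^2$ for $j\ge1$;
\item[\rm(ii)] $\ell$ is the only series of its degree and dimension with these
types at these points;
\item[\rm(iii)] let $S$ be the variety of tuples $(p'_0,\dots,p'_s,\ell')$, where
the points are distinct and $\ell'$ has the same degree and dimension as $\ell$
and type $\mu^j$ at $p'_j$; then $S$ has dimension at most $s+1-n(n+2)g$ at
$(p_0,\dots,p_s,\ell)$.
\end{itemize}
\end{theorem}

\begin{proof}
Starting from $V_0=\mathbb C$, we shall construct, for $k=1,\dots,n$, a form
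$\omega_k$ on $U$ with $\omega_kV_{k-1}\subset dA$, and set
\begin{equation}\label{Vk}
V_k=\{u\in A\mid du\in\omega_kV_{k-1}\}.
\end{equation}
Thus $V_k$ contains $1$ and has dimension $k+1$. The divisor of $\omega_k$ will be
$mE_k-b_kP$, where $E_1,\dots,E_n$ are disjoint reduced divisors on $U$. We write
$s_k=\deg E_k$, and $e_k$ for the largest order of a pole at $P$ of a function in
$V_k$.

Suppose $V_{k-1}$ has been constructed. Since the Jacobian is a divisible group,
there is a line bundle $M_0$ of degree $(2k+1)g$ with an isomorphism
$M_0^m\cong K(\beta P)$, where $\beta=m(2k+1)g-2g+2$. Let $M=M_0(NP)$, with
$N\ge1$ to be chosen. The $m$-th power of a section of $M$ is a form on $U$, so we
have a map
\[
\Phi\colon H^0(C,M)\to\Hom(V_{k-1},H),\qquad \Phi(\sigma)(v)=[\sigma^mv].
\]
It is given by $2kg$ homogeneous polynomials of degree $m$. As
$h^0(M_0)\ge2kg+1$, it vanishes at some nonzero $\sigma_0\in H^0(M_0)$.

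Let $Z$ be the reduced divisor formed by the zeros of $\sigma_0$ on $U$ and the
points of $E_1,\dots,E_{k-1}$. The differential of $\Phi$ at $\sigma_0$ sends
$\tau$ to the homomorphism $v\mapsto m[\sigma_0^{m-1}\tau v]$. Apply Lemma
\ref{per} to the space $\sigma_0^{m-1}V_{k-1}$ of sections of
$F=M_0^{m-1}(e_{k-1}P+Z)$, noting that
\[
K\otimes F^{-1}(bP)\cong M_0\bigl((b-\beta-e_{k-1})P-Z\bigr).
\]
It follows that the differential is surjective already on $H^0(M(-Z-P))$, for a
value of $N$ bounded by a constant depending on $n$ times
\begin{equation}\label{size}
g+1+e_{k-1}+s_1+\dots+s_{k-1}.
\end{equation}
Fix this $N$. Then $\Phi^{-1}(0)$ is smooth of codimension $2kg$ near $\sigma_0$.

Since $\deg M\ge2g$, some section of $M$ vanishes at no point of $Z+P$. Correcting
it by an element of $H^0(M(-Z-P))$, we obtain a section $\tau$ with the same
property which is tangent to $\Phi^{-1}(0)$ at $\sigma_0$. Let
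$\sigma_t=\sigma_0+t\tau+\cdots$ be an arc in $\Phi^{-1}(0)$. Every zero $x$ of
$\sigma_0$, regarded as a section of $M$, lies in $Z+P$. Near $x$ the equation
$\sigma_t(z)=0$ can therefore be solved as $t=\varphi(z)$, with $\varphi$
nonconstant and $\varphi(x)=0$. Consequently, for small $t\ne0$, the zeros of
$\sigma_t$ are simple and lie outside $Z+P$. Choose such a section
$\sigma=\sigma_t$, let $E_k$ be its divisor, and put $\omega_k=\sigma^m$. Then
$s_k=\deg M$ and $b_k=ms_k-2g+2$. As $M$ is nonspecial,
\begin{equation}\label{dimPhi}
\dim_\sigma\Phi^{-1}(0)=s_k+1-(2k+1)g.
\end{equation}
This completes the construction.

By (\ref{Vk}), the vanishing orders of $V_k$ at $x\in U$ are $0$ and the numbers
$a+1+\ord_x\omega_k$, where $a$ runs through the vanishing orders of $V_{k-1}$.
Likewise, the pole orders of $V_k$ at $P$ are $0$ and those of $V_{k-1}$ increased
by $b_k-1$. In particular, $e_k=e_{k-1}+b_k-1$. Together with the bound
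(\ref{size}), this shows by induction that all $s_k$ and $e_k$ are at most a
constant depending on $n$ times $g+1$.

Take $\ell=(\O_C(e_nP),V_n)$ and $p_0=P$, and let $p_1,\dots,p_s$ be the points of
$E_1,\dots,E_n$. The series has no base points. Its type is $(m^k)$ at the points
of $E_k$, and zero at the other points of $U$. The weight at $P$ is at most
$me_n$, and it is divisible by $m$ because of (\ref{pl}). This proves (i).

For $0\le k\le n$, let $S_k$ be the variety of tuples $(E'_1,\dots,E'_k,V')$ of the
following kind. The $E'_i$ are disjoint ordered sets of $s_i$ distinct points of
$U$. The subspace $V'\subset H^0(\O_C(e_kP))$ has dimension $k+1$, has the same
pole orders at $P$ as $V_k$, and has at the points of $E'_i$ the vanishing orders
that $V_k$ has at the points of $E_i$. In particular $1\in V'$, and $S_0$ is a
point. A series of degree $e_n$ and type $\mu^0$ at $P$ has a section vanishing to
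order $e_n$ at $P$, so its line bundle is $\O_C(e_nP)$. Hence $S_n$ is the
subvariety of $S$ where $p'_0=P$.

Consider a point of $S_k$, with $k\ge1$. Let $u\in V'$ have the least positive
pole order, which is $b_k-1$. The form $\omega'=du$ is determined by $V'$ up to a
scalar, and it has $2g-2+b_k=ms_k$ zeros. On the other hand, all forms in $dV'$
vanish along $mE'_k$. Thus $\omega'$ has divisor $mE'_k-b_kP$, and
$V''=dV'/\omega'$ is contained in $A$. Comparing orders, we see that
$(E'_1,\dots,E'_{k-1},V'')$ belongs to $S_{k-1}$. This defines a morphism
$S_k\to S_{k-1}$. Moreover, $V'$ is recovered from $E'_k$ and $V''$ as in
(\ref{Vk}). By induction, $V'$ is determined by $E'_1,\dots,E'_k$, which gives
(ii).

Now consider the fibre of $S_k\to S_{k-1}$ through $(E_1,\dots,E_k,V_k)$, and let
$M$, $\Phi$ and $\sigma$ be as in the $k$-th step. On this fibre
$\O_C(E'_k)^m\cong M^m$. A line bundle has finitely many $m$-th roots, so
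$\O_C(E'_k)\cong M$ when $E'_k$ is close to $E_k$. Then $E'_k$ is the divisor of a
section $\sigma'$ close to $\sigma$, and $\Phi(\sigma')=0$, because
$\sigma'^{\,m}V_{k-1}=dV'$. By (\ref{dimPhi}), the fibre has local dimension at
most $s_k-(2k+1)g$. Adding over $k$, and adding $1$ for the point $p'_0$, we find
that the local dimension of $S$ is at most
\[
1+\sum_{k=1}^n\bigl(s_k-(2k+1)g\bigr)=s+1-n(n+2)g. \qedhere
\]
\end{proof}

\begin{theorem}\label{split}
Let $\mu^0,\dots,\mu^s$ be the types given by Theorem \ref{seed} for the curve
$C$, and let $\lambda^1,\dots,\lambda^r$ be nonzero partitions with at most $n$
parts. Suppose that $\{1,\dots,r\}$ is the disjoint union of sets $I_0,\dots,I_s$,
each with at least two elements, and that for every $j$ there is an integer
$t_j\ge0$ such that
\[
S_{\nu^j}\subset\bigotimes_{i\in I_j}S_{\lambda^i},\qquad
\text{where }\nu^j=\mu^j+(t_j^m).
\]
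Then the list $\lambda^1,\dots,\lambda^r$ is realizable on $C$. The set of tuples
$(x_1,\dots,x_r)$ at which it is realized contains a locally closed subvariety of
$C^r$ of dimension $r-n(n+2)g$.
\end{theorem}

\begin{proof}
Add the base divisor $\sum t_jp_j$ to $\ell$. We obtain a series $\ell_C$, of degree
$d$ say, with type $\nu^j$ at $p_j$ and no other inflection point. Since
$|\nu^j|=\sum_{i\in I_j}|\lambda^i|$, formula (\ref{pl}) gives
\begin{equation}\label{tot}
\sum_{i=1}^r|\lambda^i|=m\bigl(d+n(g-1)\bigr).
\end{equation}
Hence the Brill--Noether number in (B) is the number $\rho$ of (\ref{rho}).

Attach to $C$ a curve $R_j\cong\mathbb P^1$ at each $p_j$, and mark on $R_j$
distinct points indexed by $I_j$, away from the node. Let $\bar\nu^j$ be the
partition complementary to $\nu^j$ in $((d-n)^m)$. The product of the Schubert
classes of $\bar\nu^j$ and of the $\lambda^i$, $i\in I_j$, has degree equal to the
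multiplicity of $S_{\nu^j}$ in $\bigotimes_{i\in I_j}S_{\lambda^i}$. By (A), there
is a $g^n_d$ on $R_j$ with type $\bar\nu^j$ at the node and types $\lambda^i$ at the
marked points. These series and $\ell_C$ form a refined limit series $\xi$.

Our pointed curve is a fibre of the universal family over the
Fulton--MacPherson compactification \cite{FM} of the space of $r$ distinct points
of $C$. Let $B$ be a small \'etale neighbourhood of the corresponding point. It is
smooth of dimension $r$. The singular fibres lie over $s+1$ smooth divisors
$\Delta_0,\dots,\Delta_s$, one for each node, and all the smooth fibres are
isomorphic to $C$. A point of $\Delta=\bigcap\Delta_j$ is given by the $s+1$ points
of attachment on $C$ and by $|I_j|-2$ moduli for each pointed curve $R_j$.

Let $\G\to B$ be the scheme of (B), and let $\G_\Delta$ be its part over $\Delta$.
On $\G_\Delta$ the vanishing orders on the two sides of a node are upper
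semicontinuous and satisfy $a_i+a'_{n-i}=d$. They are therefore constant near
$\xi$. So, near $\xi$, the aspect on $C$ with its base divisor removed gives a
point of the variety $S$ of Theorem \ref{seed}. By (A), there are finitely many
possibilities for the aspect on each pointed curve $R_j$. Theorem
\ref{seed}\,(iii) now gives
\begin{equation}\label{dimD}
\dim_\xi\G_\Delta\le s+1+\rho+\sum_{j=0}^s(|I_j|-2)=r+\rho-(s+1).
\end{equation}
In the same way, Theorem \ref{seed}\,(ii) shows that $\xi$ is isolated in its
fibre over $B$.

Let $Y$ be a component of $\G$ through $\xi$. By (B), $\dim Y\ge r+\rho$. Since
$\Delta$ is locally defined by $s+1$ equations, (\ref{dimD}) shows that equality
holds. If $Y$ lay over some $\Delta_j$, then $Y\cap\G_\Delta$ would be locally
defined in $Y$ by $s$ equations, contradicting (\ref{dimD}). Hence a general point
of $Y$ is a $g^n_d$ on $C$ whose types at $r$ distinct points $x_i$ contain the
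$\lambda^i$. By (\ref{pl}) and (\ref{tot}), these types are equal to the
$\lambda^i$, and there is no other inflection point. In particular, there is no
base point. Finally, $Y\to B$ is quasi-finite near $\xi$, so its image has
dimension $r+\rho$.
\end{proof}

The condition on tensor products holds whenever no single factor is too large.

\begin{lemma}\label{tensor}
Let $\mu,\lambda^1,\dots,\lambda^q$ be partitions with at most $n$ parts and of
weights at most $R$. Suppose that $T=\sum|\lambda^i|$ satisfies $T\ge m^5R$ and
$T\equiv|\mu|\pmod m$. Then $S_{\mu+(t^m)}\subset\bigotimes S_{\lambda^i}$, where
$t=(T-|\mu|)/m$.
\end{lemma}

\begin{proof}
Put $\kappa^i=\lambda^i$ for $i\ge1$, and
$\kappa^0=(\mu_1-\mu_m,\dots,\mu_1-\mu_2,0)$. As a representation of $SL_m$,
$S_{\kappa^0}$ is dual to $S_\mu$. All the $\kappa^i$ have last part $0$ and
weight at most $mR$, and their total weight is divisible by $m$. It suffices to
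check the inequalities in (C). Denote the $i$-th summand there by $\delta_i$.

If $J_i=\{m-k+1,\dots,m\}$, which corresponds to the unit class, then
\[
\delta_i\le\Bigl(\frac{k-1}n-\frac km\Bigr)|\kappa^i|\le-\frac{|\kappa^i|}{m^2}.
\]
For any other $J_i$ we have
$\delta_i\le(1-k/m)|\kappa^i|\le mR-|\kappa^i|/m^2$. A nonzero product of Schubert
classes has at most $k(m-k)\le m^2$ factors different from the unit class.
Therefore $\sum\delta_i\le m^3R-T/m^2\le0$.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge1$ there is a constant $c=c(n)$ with the following property. Let
$\lambda^1,\dots,\lambda^r$ be nonzero partitions with at most $n$ parts, of
weights $w_1\le\dots\le w_r$ and total weight $W$. Assume that
\begin{equation}\label{hyp}
W\ge c\,w_r\qquad\text{and}\qquad r\ge c\,\bigl(g+1+\log_2(w_r/w_1)\bigr).
\end{equation}
Let $C$ be any curve of genus $g$. Then the list is realizable on $C$ if and only
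if $n+1$ divides $W$. In that case it is realized at all tuples in a locally
closed subvariety of $C^r$ of codimension $n(n+2)g$.
\end{theorem}

\begin{proof}
The divisibility is necessary by (\ref{pl}). Assume that it holds, and take
$\mu^0,\dots,\mu^s$ as in Theorem \ref{seed}. We shall construct the sets $I_j$
required in Theorem \ref{split}.

Sort the indices $i\le r/2$ according to the value of
$\lfloor\log_2(w_i/w_1)\rfloor$. There are at most $h=1+\log_2(w_r/w_1)$ classes,
and within a class the weights differ by a factor less than $2$. Divide each class
into as many packets of $m^7+m$ indices as possible. The number of packets is at
least
\[
\frac{\lfloor r/2\rfloor}{m^7+m}-h.
\]
If $c$ is large enough in terms of $n$, this is at least $c_1(g+1)\ge s$. Choose
$s$ packets.

Among any $m$ integers there is a nonempty subfamily whose sum is divisible by
$m$. Applying this repeatedly to the $j$-th packet, until fewer than $m$ indices
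are left, we find a subset $I_j$ with at least $m^7$ elements whose total weight
$T_j$ is divisible by $m$. If $w$ is the least weight occurring in $I_j$, then
$T_j\ge m^7w$, while $|\mu^j|$ and all weights in $I_j$ are at most $m^2w$. So
Lemma \ref{tensor} applies to $I_j$ and $\mu^j$, for $j=1,\dots,s$.

Let $I_0$ consist of all the remaining indices. Its total weight $T_0$ is
divisible by $m$. It contains every $i>r/2$, so
\[
T_0\ge W/2\ge\tfrac c2\max(w_r,\ g+1).
\]
Since $|\mu^0|\le c_1(g+1)$, Lemma \ref{tensor} also applies to $I_0$ and $\mu^0$
when $c$ is large. Theorem \ref{split} now gives the result.
\end{proof}

The constant $c(n)$ can be computed from the proofs, and we have not tried to
make it small. We shall assume that $c(n)>2n(n+2)$.

Note that some condition on $w_r$ is unavoidable. Indeed, a realizable list has
$w_r\le n(d-n)$ and $W\ge m(d-n)$, whence $W\ge(1+1/n)w_r$. The next theorem shows
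that the term $g$ in (\ref{hyp}) is also needed, whatever the types are.

\begin{theorem}\label{lower}
Let $C$ be a very general curve of genus $g\ge2$. Then every nondegenerate
morphism $C\to\mathbb P^n$ has at least $6(g-1)/(n^2+n)$ distinct inflection
points.
\end{theorem}

\begin{proof}
Let $V=H^0(\mathbb P^n,\O(1))$. At each inflection point, the order of vanishing
defines a complete flag in $V$. Consider a family $(C_t,x_i(t),f_t)$ of
realizations of a fixed list, over a disc with coordinate $t$. We claim that if
the flags at the points $x_i(t)$ do not depend on $t$, then the Kodaira--Spencer
map of the family $C_t$ is zero.

Let $D$ be the union of the sections $x_i$, and let $L$ be the pullback of $\O(1)$
to the total space. Near a point of $D$, trivialize $L$ and choose coordinates
$(z,t)$ with $D=\{z=0\}$. By assumption, there is a basis $v_0,\dots,v_n$ of $V$,
independent of $t$, with $v_i=z^{a_i}u_i(z,t)$ and $u_i$ invertible. The matrix
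\[
\bigl(z^{-a_i}(z\partial_z)^jv_i\bigr)_{0\le i,j\le n}
\]
is holomorphic. Along $D$ it equals $(a_i^ju_i)$, so it is invertible near $D$.
Since $\partial_tv_i$ is divisible by $z^{a_i}$, there is a unique operator
$Q=\sum_{j=0}^nq_j(z,t)(z\partial_z)^j$ with holomorphic coefficients such that
$\partial_t-Q$ kills $V$. Away from $D$ the same holds with $\partial_z$ in place
of $z\partial_z$, because the Wronskian does not vanish there.

A change of the coordinate $z$ or of the trivialization alters $\partial_t$ by an
operator of order at most $1$ along the fibres. By uniqueness, the operators
$\partial_t-Q$ glue to a global operator on $L$. If it had order $j\ge2$, its
symbol would give a nonzero section of
$T_{C_t}(-\sum x_i(t))^{\otimes j}$ for some $t$, but this bundle has negative
degree. So the operator has order $1$, and its symbol is a global vector field
lifting $\partial_t$. This proves the claim.

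The realizations of all lists on curves of genus $g$ are parametrized by
countably many algebraic families over smooth irreducible varieties. A very
general curve occurs only in families whose base $B$ dominates the moduli space
of curves. For such a family, with $r$ inflection points, the flags define a
morphism from $B$ to a product of $r$ flag varieties, each of dimension
$n(n+1)/2$. Shrink $B$ so that this morphism has constant rank and the
Kodaira--Spencer map is surjective. By the claim, the latter vanishes on the
tangent spaces to the fibres. Hence $3g-3\le rn(n+1)/2$.
\end{proof}

Taking all the types equal in Theorem \ref{main}, we get a bound that does not
depend on the type.

\begin{corollary}\label{one}
Let $\lambda$ be a nonzero partition with at most $n$ parts. If $r\ge c(n)(g+1)$
and $n+1$ divides $r|\lambda|$, then every curve of genus $g$ has a nondegenerate
morphism to $\mathbb P^n$ with exactly $r$ inflection points, all of type
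$\lambda$.
\end{corollary}

\begin{corollary}\label{bir}
In Theorem \ref{main}, suppose that $n+1$ divides $W$ and that, for each
$\lambda^i$, the corresponding vanishing orders have greatest common divisor $1$.
Then the morphism can be chosen birational onto its image.
\end{corollary}

\begin{proof}
Suppose that a realization factors through a morphism $\pi\colon C\to C'$ of
smooth curves of degree at least $2$. At a point where $\pi$ has ramification
index $e$, all vanishing orders are divisible by $e$. So $\pi$ is \'etale, and
$\{x_1,\dots,x_r\}$ is a union of fibres of $\pi$. Up to isomorphism of the target,
$C$ has at most countably many such maps $\pi$. This is clear for $g\le1$, and
follows from the de Franchis--Severi theorem for $g\ge2$. Hence these tuples lie
in a countable union of subvarieties of $C^r$ of dimension at most $r/2$. Since
$r-n(n+2)g>r/2$, they do not exhaust the subvariety given by Theorem \ref{main}.
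\end{proof}

\section{Examples}

We now spell out some special cases and compare them with what was known.

When $g=0$, the criterion (A) decides realizability for every list, at arbitrary
distinct points. In this case Theorem \ref{main} follows directly from (A) and
Lemma \ref{tensor}.
\medskip

When $n=1$, a type is a ramification index and (\ref{pl}) is the Riemann--Hurwitz
formula. If the curve is allowed to vary, Riemann's existence theorem turns the
problem into one about permutations, but this gives no control of the curve.
Artebani and Pirola \cite{AP} showed that every curve carries functions whose
ramification indices are all odd. For a general curve, functions with all indices
equal to $3$ were found by Magaard and V\"olklein \cite{MV} and enumerated in
\cite{FMNP}, and Lian \cite{Li} studied the number of pencils with arbitrary
moving ramification. For general curves these results are numerically more
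precise than ours. Theorem \ref{main} prescribes the indices on every curve. For
$n\ge2$ and $g>0$ we know of no earlier existence theorem that covers arbitrary
types.
\medskip

A point of type $(1^k)$ is a simple ramification point of the $(n-k)$-th
associated curve, at which the other associated curves are unramified. If all
inflection points are of this kind, and $r_k$ of them have type $(1^k)$, then $g$
and $r_1,\dots,r_n$ determine the degrees of all the associated curves through the
general Pl\"ucker formulas \cite[Ch.~2, \S4]{GH}. Here the weights lie between $1$
and $n$. Thus there is a constant $c'(n)$ such that all nonnegative integers with
\[
\sum kr_k\equiv0\pmod{n+1},\qquad \sum r_k\ge c'(n)(g+1)
\]
occur on every curve of genus $g$. For $n\ge2$ they occur for a birational model,
by Corollary \ref{bir}.
\medskip

For $n=2$, the numbers $r_1$ and $r_2$ count ordinary flexes and ordinary cusps,
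and the congruence is $r_1\equiv r_2\pmod 3$. Either number may be zero. We make
no assertion about the points where different branches of the plane curve meet.
The congruence alone is not sufficient in general. For $g=5$ and $r_1=r_2=16$, a
birational model would be a curve of degree $8$ with $16$ cusps, and Zariski
\cite{Za} proved that there is no such curve.
\medskip

Finally, take $n=2$ and $\lambda=(k)$ in Corollaries \ref{one} and \ref{bir}.
Suppose that $r=3(d+2g-2)/k$ is an integer and that $r\ge c(2)(g+1)$. Then every
curve of genus $g$ is the normalization of an immersed plane curve of degree $d$
with exactly $r$ flexes, at each of which the tangent line has contact of order
$k+2$ with the branch. By Theorem \ref{lower}, a very general curve needs
$r\ge g-1$, however large $k$ is.

\end{document}
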